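\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\bbb}{\mathbf{b}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\Neu}{\mathrm{Neu}}
\newcommand{\Rob}{\mathrm{Rob}}

\title[Moments of a randomly switching PDE]{Boundary value problems for moments of a randomly switching PDE: a proof by the product rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When the operator and the boundary conditions of a linear evolution PDE are switched by a finite Markov chain, the moments of the solution solve a hierarchy of boundary value problems. Lawley proved this in 2016 by sorting sample paths according to the number of switches in a short time interval. We give a shorter proof, under the same hypotheses and for all moments at once. The indicator of the current state of the chain is the conditional expectation of an explicit process with smooth paths. Once the indicator is replaced by this process, the moment equations are the product rule under an expectation. The proof counts no jumps and uses neither stochastic calculus nor operator semigroups.
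\end{abstract}

\maketitle

\noindent\textbf{keywords.} random PDE, switching boundary condition, moment equations, Markov chain, stochastic hybrid system.

\section{Introduction}

Diffusion equations whose boundary conditions change at random times serve as models of neurotransmitter release and insect respiration \cite{Lawley16,LMR}. They also yield a derivation of the Robin condition \cite{LK} and examples of blowup caused by switching \cite{Lawley18}. The solution of such an equation is a random field. A basic tool for finding its statistics is a theorem of Lawley \cite[Theorem 1]{Lawley16}: its moments, split according to the state of the environment, solve deterministic boundary value problems (BVPs), and the moment of order $M-1$ supplies the boundary data for the moment of order $M$.

Our aim is to give a simple proof of this theorem. Let $J$ be the Markov chain that drives the switching, let $Q$ be its generator, and let $Y(t)$ be a product of values of the solution at time $t$. The task is to differentiate $\E[1_{J(t)=i}Y(t)]$ in $t$, and the obstacle is that the indicator jumps. We fix a later time $T$ and replace the indicator by the matrix entry
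\[
\rho_i(t)=\big(e^{(t-T)Q}\big)_{J(T),\,i}.
\]
This does not change the expectation, because the inverse transition matrix undoes, on average, the evolution of the chain from $t$ to $T$. But $\rho_i$ is smooth in $t$, so we may use the ordinary product rule. The derivative of $Y$ gives the differential operator, and the derivative of $\rho_i$ gives the switching term.

Several routes to equations of this kind are known. Bressloff and Lawley \cite{BL} obtained the hierarchy for a particular model by discretizing space. The general proof in \cite{Lawley16} splits a difference quotient according to whether $J$ makes zero, one, or more jumps, and then splits the one-jump term by the direction and the time of the jump. Negative increments and higher moments are left there to similar arguments. Klimasara, Mackey, Tomski, and Tyran-Kami\'nska \cite{KMTT} obtain moment and correlation equations for switching stochastic semigroups on $L^1$, by duality with the random evolutions of Griego and Hersh \cite{GH}. That setting does not include the inhomogeneous boundary data that couple the hierarchy. Colantoni \cite{Colantoni} treats a switching Robin coefficient through reflected Brownian motion.

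The rule for differentiating $\E[1_{J(t)=i}Y(t)]$, equation (\ref{product}) below, is itself old. It is known in physics as the Shapiro--Loginov formula \cite{SL}, and it underlies the moment equations for Markov jump linear systems \cite{CFT}. A standard derivation writes the indicator as a drift plus a martingale, integrates by parts, and checks that a stochastic integral has mean zero; see \cite{EAM,MS} for this calculus. That gives an integrated equation, and a further argument is needed to differentiate it at every time. The two ideas behind our proof are also classical. The row vector of indicators multiplied by $e^{-tQ}$ is a martingale, and a martingale may be replaced by its terminal value when it is paired with an adapted quantity (compare \cite[Chapter VI]{DM}). What we contribute is their use to remove the jumps before differentiating, which to our knowledge has not been done for switching PDEs.

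Section~\ref{section pde} states and proves the theorem and gives two examples. A short discussion follows, and an appendix treats other readings of the hypotheses that the proof also covers. The results of \cite{Lawley16} on exit statistics of particles are logically independent of the moment theorem, and we do not consider them.

\section{Switching PDEs}\label{section pde}

\subsection{Hierarchy of moment equations}
We work in the setting of \cite{Lawley16}. Fix an open set $U\subset\R^d$ and a finite set $I$. Each state $i\in I$ has an operator
\[
\L_i u=\sum_{j=1}^d(\bbb_i)_j(\x)\,\partial_{x_j}u+\frac12\sum_{l,j=1}^d(\sigma_i\sigma_i^T)_{l,j}(\x)\,\partial_{x_l,x_j}u+s_i(\x)u,
\]
whose coefficients $\bbb_i$, $\sigma_i$, $s_i$ are functions on $\bar U$ with values in $\R^d$, $\R^{d\times d}$, $\R$. Each state also has a partition of $\partial U$ into sets $\Gamma_i^{\Dir}$, $\Gamma_i^{\Neu}$, $\Gamma_i^{\Rob}$. These carry real functions $g_i^{\Dir}$, $g_i^{\Neu}$, $g_i^{\Rob}$, respectively. The last set also carries a real function $h_i^{\Rob}$ and a map $f_i^{\Rob}:\Gamma_i^{\Rob}\to\partial U$, which allows the Robin condition to be non-local. The symbol $\partial_\n$ denotes the one-sided derivative along the outer unit normal $\n$. Thus at a point $\y$ where it is used, $\y-r\n\in U$ for small $r>0$.

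The environment $\{J(t)\}_{t\ge0}$ is a Markov chain on $I$ with generator $Q=(q_{ij})$, where $q_{ij}$ is the rate of jumps from $i$ to $j\neq i$ and the rows sum to zero. Let $\{\F_t\}$ be its completed natural filtration. The chain has finitely many jumps in bounded intervals, and its Markov property reads \cite{Norris}
\begin{equation}\label{markov}
\P(J(T)=j\mid\F_r)=\big(e^{(T-r)Q}\big)_{J(r),\,j},\qquad 0\le r\le T.
\end{equation}

Let $\{u(\cdot,t)\}_{t\ge0}$ be an $L^2(U)$-valued process adapted to $\{\F_t\}$. We make the six assumptions of \cite{Lawley16}.

\begin{enumerate}
\item\label{A space} For $t>0$, almost surely $u(\cdot,t)\in C^2(\bar U)$, meaning that its derivatives of order at most two extend continuously to $\bar U$.
\item\label{A time} For $\x\in U$, almost surely $u(\x,\cdot)$ is continuous on $(0,\infty)$.
\item\label{A pde} For $\x\in U$ and $t>0$, almost surely $\partial_tu(\x,t)=\L_{J(t)}u(\x,t)$.
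\item\label{A bc} For $t>0$ and $i\in I$, almost surely on the event $\{J(t)=i\}$,
\begin{alignat*}{2}
u(\y,t)&=g_i^{\Dir}(\y),\qquad&&\y\in\Gamma_i^{\Dir},\\
\partial_\n u(\y,t)&=g_i^{\Neu}(\y),&&\y\in\Gamma_i^{\Neu},\\
u(f_i^{\Rob}(\y),t)+h_i^{\Rob}(\y)\,\partial_\n u(\y,t)&=g_i^{\Rob}(\y),&&\y\in\Gamma_i^{\Rob}.
\end{alignat*}
\item\label{A bound} Some deterministic function $C$, bounded on compact subsets of $U\times(0,\infty)$, has the following property. For $i\in I$, at each $(\x,t)\in U\times(0,\infty)$, almost surely
\[
\sum_{j}\big(|(\bbb_i)_j|+1\big)|\partial_{x_j}u|+\sum_{l,j}\big(|(\sigma_i\sigma_i^T)_{l,j}|+1\big)|\partial_{x_l,x_j}u|+\big(|s_i|+1\big)|u|\le C.
\]
\item\label{A gradient} For $t>0$ and $i\in I$, the set $\Gamma_i^{\Neu}\cup\Gamma_i^{\Rob}$ has a neighborhood $B$, and there is an integrable random variable $C_2(t)$, such that for $\x\in B$ and $1\le j\le d$, almost surely $|1_{J(t)=i}\,\partial_{x_j}u(\x,t)|\le C_2(t)$.
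\end{enumerate}

Assumptions~\ref{A pde} and \ref{A bound} are understood along paths: for fixed $\x$, outside one null set they hold at all times between jumps of $J$. This is how they are used in \cite{Lawley16}, where the mean value theorem is applied between jumps and both are evaluated at a random intermediate time. Example~\ref{cantor} shows that the theorem is false without some such convention, and the Appendix shows that a weaker one suffices. By Assumption~\ref{A space}, a point value $u(\x,t)$ is a limit of local averages, so it is $\F_t$-measurable.

The moments, split according to the state of the environment, are
\[
v_i^M(\x_1,\dots,\x_M,t):=\E\Big[1_{J(t)=i}\prod_{m=1}^Mu(\x_m,t)\Big],\qquad v_i^0(t):=\P(J(t)=i).
\]
Their sum over $i$ is the $M$-point correlation function of $u$. We write $\L_i^m$ for $\L_i$ acting in the variable $\x_m$.

\begin{theorem}[Moment hierarchy; Lawley \cite{Lawley16}]\label{main}
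Let Assumptions~\ref{A space}--\ref{A gradient} hold, and let $M\ge1$, $i\in I$, and $t>0$. At every point of $U^M$,
\begin{equation}\label{pde}
\partial_tv_i^M=\sum_{m=1}^M\L_i^mv_i^M+\sum_{j\in I}q_{ji}v_j^M.
\end{equation}
Next fix $m$ and points $\x_k\in U$ for $k\ne m$. Write $v_i^M(\y)$ for the value of $v_i^M$ at time $t$ with $\x_m=\y$, and evaluate $v_i^{M-1}$ at time $t$ at the $M-1$ fixed points. Then
\begin{alignat}{2}
v_i^M(\y)&=g_i^{\Dir}(\y)\,v_i^{M-1},\qquad&&\y\in\Gamma_i^{\Dir},\label{dir}\\
\partial_\n v_i^M(\y)&=g_i^{\Neu}(\y)\,v_i^{M-1},&&\y\in\Gamma_i^{\Neu},\label{neu}\\
v_i^M(f_i^{\Rob}(\y))+h_i^{\Rob}(\y)\,\partial_\n v_i^M(\y)&=g_i^{\Rob}(\y)\,v_i^{M-1},&&\y\in\Gamma_i^{\Rob}.\label{rob}
\end{alignat}
\end{theorem}

\begin{remark}
In \cite{Lawley16}, conditions (\ref{dir})--(\ref{rob}) are divided through by $v_i^{M-1}$. The form above is equivalent where $v_i^{M-1}\neq0$ and remains valid where it vanishes.
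\end{remark}

\begin{remark}\label{dct}
Every exchange of a derivative and an expectation below is the following case of the dominated convergence theorem. Let $F$ be a random function on an interval that is Lipschitz with an integrable constant, integrable at one point, and almost surely differentiable at $r_0$. Then $F$ is integrable at every point and $(\E F)'(r_0)=\E[F'(r_0)]$. At an endpoint the derivatives are one-sided.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $(\x_1,\dots,\x_M)\in U^M$ and $T>t$. For $r\in[t/2,T]$, set
\[
Y(r):=\prod_{m=1}^Mu(\x_m,r),\qquad \rho_i(r):=\big(e^{(r-T)Q}\big)_{J(T),\,i}.
\]
The paths of $\rho_i$ are smooth and satisfy $\rho_i'=\sum_jq_{ji}\rho_j$. By (\ref{markov}),
\begin{equation}\label{key}
\E[\rho_i(r)\mid\F_r]=\big(e^{(T-r)Q}e^{(r-T)Q}\big)_{J(r),\,i}=1_{J(r)=i}.
\end{equation}
Assumptions~\ref{A pde} and \ref{A bound} bound $|u(\x_m,\cdot)|$ and $|\partial_tu(\x_m,\cdot)|$ by $C(\x_m,\cdot)$ between jumps, and $u(\x_m,\cdot)$ is continuous by Assumption~\ref{A time}. So $Y$, like $\rho_i$, is bounded and Lipschitz on $[t/2,T]$ with deterministic constants. By Assumption~\ref{A pde} it is almost surely differentiable at $t$.

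Since $Y(r)$ is $\F_r$-measurable, (\ref{key}) gives $v_i^M(\x_1,\dots,\x_M,r)=\E[\rho_i(r)Y(r)]$. Differentiating at $r=t$ by Remark~\ref{dct} and the product rule, we find
\begin{equation}\label{product}
\begin{split}
\partial_tv_i^M&=\E[\rho_i(t)Y'(t)]+\sum_{j\in I}q_{ji}\E[\rho_j(t)Y(t)]\\
&=\E[1_{J(t)=i}Y'(t)]+\sum_{j\in I}q_{ji}v_j^M.
\end{split}
\end{equation}
The second line uses (\ref{key}) again; $Y'(t)$ is $\F_t$-measurable because it equals the left derivative.

The rest of the proof takes place at the fixed time $t$. The random variable
\[
Z_m:=1_{J(t)=i}\prod_{k\ne m}u(\x_k,t)
\]
is bounded, $\E Z_m=v_i^{M-1}$, and $v_i^M(\y)=\E[Z_mu(\y,t)]$ as a function of the $m$-th variable. By Assumption~\ref{A space} and a countable dense set, the bounds in Assumptions~\ref{A bound} and \ref{A gradient} may be used at all spatial points simultaneously. In particular, the derivatives of $u(\cdot,t)$ of order at most two have a deterministic bound on each closed ball in $U$. Two applications of Remark~\ref{dct} give
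\begin{equation}\label{space}
D^\alpha v_i^M(\y)=\E[Z_mD^\alpha u(\y,t)],\qquad \y\in U,\quad|\alpha|\le2.
\end{equation}
Hence, by Assumption~\ref{A pde},
\[
\E[1_{J(t)=i}Y'(t)]=\sum_{m=1}^M\E[Z_m\L_iu(\x_m,t)]=\sum_{m=1}^M\L_i^mv_i^M,
\]
and (\ref{product}) becomes (\ref{pde}).

Finally, let $\y\in\Gamma_i^{\Neu}\cup\Gamma_i^{\Rob}$ and put $F(r):=Z_mu(\y-r\n,t)$ on a short interval $[0,\varepsilon]$. Then $F(\varepsilon)$ is bounded, and $|F'|\le\sqrt d\,C_2(t)|Z_m|$ by Assumption~\ref{A gradient}. Remark~\ref{dct} at $r_0=0$ gives
\[
\partial_\n v_i^M(\y)=\E[Z_m\partial_\n u(\y,t)].
\]
Multiplying the three conditions in Assumption~\ref{A bc} by $Z_m$ and taking expectations now yields (\ref{dir})--(\ref{rob}). In the Robin condition, $Z_mu(f_i^{\Rob}(\y),t)$ is integrable because the other two terms are.
\end{proof}

\subsection{PDE examples}
The first example writes out the weights $\rho_i$ in the case most common in applications. The second explains the convention on null sets. Neither is needed for the proof.

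\begin{example}[A two-state gate]
Let $I=\{0,1\}$, with $q_{01}=\beta>0$ and $q_{10}=\alpha>0$, as in the neurotransmitter and respiration models of \cite{Lawley16}. Put $\gamma=\alpha+\beta$, $\pi_0=\alpha/\gamma$, and $\pi_1=\beta/\gamma$. Then
\[
\rho_i(r)=\pi_i+e^{\gamma(T-r)}\big(1_{J(T)=i}-\pi_i\big).
\]
The weight takes the deviation from equilibrium at time $T$ and magnifies it by exactly the factor needed to offset relaxation. It can be negative, so it is not a probability. Differentiating the exponential gives $\rho_1'=-\gamma(\rho_1-\pi_1)=\beta\rho_0-\alpha\rho_1$. Pairing with $Y$ produces the switching term $\beta v_0^M-\alpha v_1^M$ for every $M$.
\end{example}

\begin{example}[Why the PDE must hold along paths]\label{cantor}
Let $U=(0,1)$ and $I=\{0,1\}$. In both states take $\L_i=\partial_{xx}$ with homogeneous Neumann conditions. Let $J$ start at $0$, jump to $1$ at an exponential time $\tau$, and stay there. Let $\kappa$ be the Cantor function, extended by $0$ to the left of $[0,1]$ and by $1$ to the right, and set
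\[
u(x,t):=\kappa(t-\tau).
\]
This process is adapted, bounded, continuous in $t$, and constant in $x$. For fixed $t$, the variable $t-\tau$ has a density, so it almost surely misses the Cantor set and $\partial_tu=0=\partial_{xx}u$. Thus Assumptions~\ref{A space}--\ref{A gradient} all hold if the null set in Assumption~\ref{A pde} may depend on $t$ without restriction. Summing (\ref{pde}) over $i$ with $M=1$ would then make $\E[u(x,t)]$ constant in $t$. In fact it increases from $0$ to $1$.
\end{example}

\section{Discussion}
The dynamics of the chain enter the moment hierarchy through the single identity (\ref{key}). Everything else is differentiation under an expectation. Since $T$ stays fixed while $t$ varies, the time derivative is two-sided from the start, and the value of $M$ plays no role.

The same proof gives two extensions. First, $\{\F_t\}$ may be any filtration to which $J$ is adapted and for which (\ref{markov}) holds. This allows random initial data independent of $J$. Second, the generator may be a continuous function $Q(r)$ of time. One then replaces $e^{(r-T)Q}$ by the inverse of the transition matrix $P(r,T)$, and the backward equation $\partial_rP=-Q(r)P$ gives $\rho_i'=\sum_jq_{ji}(r)\rho_j$. The method does need a bounded inverse for the transition operator. This is automatic for a finite chain, but it can fail for more general environments.

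\section*{Appendix}
We record two other readings of the hypotheses under which Theorem~\ref{main} holds.

The pathwise reading of Assumptions~\ref{A pde} and \ref{A bound} was used only to show that $u(\x,\cdot)$ is bounded and Lipschitz on $[t/2,T]$ with a deterministic constant. Suppose instead that the null sets in these assumptions depend on time, and that $u(\x,\cdot)$ is almost surely locally absolutely continuous. Let $K$ be the supremum of $C(\x,\cdot)$ on $[t/2,T]$. For each fixed $r$ in this interval, almost surely $|u(\x,r)|\le K$ and $|\partial_tu(\x,r)|\le K$. The process is jointly measurable in time and chance, since its paths are continuous. By Fubini's theorem, almost surely both bounds hold for almost every $r$. Absolute continuity then makes $u(\x,\cdot)$ bounded by $K$ and $K$-Lipschitz, and the proof goes through. Example~\ref{cantor} shows that absolute continuity cannot be weakened to continuity.

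One may also define $\partial_\n v_i^M(\y)$, in the spirit of Assumption~\ref{A space}, as the limit of $\n\cdot\nabla v_i^M(\y')$ as $\y'\to\y$ within $U$. By (\ref{space}), Assumptions~\ref{A space} and \ref{A gradient}, and dominated convergence, this limit exists and equals $\E[Z_m\partial_\n u(\y,t)]$. So (\ref{neu}) and (\ref{rob}) hold in this sense too, and then no normal segment is required.

\end{document}
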